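# The monopolist's tame free boundary is as regular as the fixed boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the planar Rochet–Choné problem, the tame free boundary was known to be a $C^1$ curve that is smooth outside a closed nowhere dense set. We show that there is no exceptional set. The bunching rays meet the tame free boundary transversally, and it is $C^{k,\alpha}$, smooth or real analytic whenever the fixed boundary is. The converse holds outside a discrete set. No second-derivative bound at the fixed boundary is assumed. This solves an open problem of McCann, Rankin and Zhang. We also prove the conjecture of McCann, O'Brien and Rankin on two-ended bunches.

## 1. Introduction

Let $X\subset\mathbb R^2=\mathbb C$ be open, bounded and convex. Let $u$ minimize
$$\int_X\Big(\tfrac12|\nabla u-x|^2+u\Big)\,dx$$
among nonnegative convex functions. Throughout we assume
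$$u\in C^1(\overline X).$$
This is a standing hypothesis in [MRZ] and [MOR]. By [CFZ, Theorem 1.1] it holds for every such $X$.

The level sets of $\nabla u$ in $\overline X$ are called *leaves*. They are the contact sets of $u$ with its tangent planes. A *ray* is a leaf that is a segment with one end (the *foot*) on $\partial X$ and the other (the *tip*) in $X$. A *chord* is a leaf that is a segment meeting $X$ with both ends on $\partial X$. Let $X_2$ be the set of points of $X$ whose leaf is a single point. Put $Z=\{u=0\}$ and $h=(\nabla u-x)\cdot n$, where $n$ is the outer normal to $\partial X$.

We use the following known facts.

* $u\in C^{1,1}_{\rm loc}(X)$ (Caffarelli–Lions; see [MRZ2]).
* $X_2$ is open and $\Delta u=3$ there. Every other point of $X$ lies in $Z$, on a ray or on a chord. The set $Z$ either has positive area or is a nondegenerate segment of $\partial X$ [MRZ, Theorem 1.1]. In particular, the leaf $\ell_*$ containing $Z$ is neither a ray nor a chord.
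* $h\ge0$ [MRZ, Proposition 2.3].

Suppose $\partial X$ is $C^1$ near the foot of a ray. The ray is *tame* if $h>0$ at the foot, and *stray* if $h=0$ there. The *tame free boundary* $\mathcal T$ is the set of points of $X\cap\partial X_2$ that lie on tame rays.

Parametrize a $C^1$ arc of $\partial X$ clockwise by arclength $\gamma(t)$, so that $n=i\dot\gamma$. Let $\ell_t$ be the leaf of $\gamma(t)$, and put $y(t)=\nabla u(\gamma(t))$. When $\ell_t$ is a ray, write
$$\ell_t=\{\gamma(t)+r\xi(t):0\le r\le R(t)\},\qquad \xi=e^{i\theta},\qquad \zeta=i\xi,\qquad \beta=\zeta\cdot\dot\gamma>0 .$$
A centered dot denotes the real inner product.

### Previous results

The following results assume that $u$ is $C^{1,1}$ up to the fixed boundary, at least near the ray considered.

* McCann, Rankin and Zhang [MRZ] proved, for smooth boundary arcs, that $R$ is continuous and $\dim_{\mathcal H}\mathcal T<2$. They showed that $\mathcal T$ is $C^\infty$ *if* $R$ is Lipschitz, and posed the Lipschitz continuity of $R$ as an open problem.
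* McCann, O'Brien and Rankin [MOR, Theorem 1.1] proved that $\dim_{\mathcal H}\mathcal T\le1$, and that outside a discrete set $\mathcal T$ is a $C^\alpha$ curve for all $\alpha<1$.
* Chen, Figalli and Zhang [CFZ, Theorem 1.4] proved that $\mathcal T$ is locally a $C^1$ curve when $\partial X\in C^{1,1}$. For smooth boundary arcs, this and [MOR, Proposition 4.6] make $\mathcal T$ smooth outside a closed nowhere dense set.

The exceptional set consists of the points where a ray is tangent to $\mathcal T$. These results do not exclude that it has positive length.

### New results

Let $k\ge1$ be an integer and $0<\alpha<1$.

**Theorem A.** *Let $\ell_0$ be a tame ray, and let $\partial X$ be $C^{k,\alpha}$ near its foot.*

1. *The functions $R,\theta,y$ are $C^{k,\alpha}$ near $t=0$. Near the tip, $\partial X_2$ coincides with $\mathcal T$ and is the embedded $C^{k,\alpha}$ curve $t\mapsto\gamma+R\xi$. The rays meet it transversally.*
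2. *Near the tip, $u$ is $C^{k+1,\alpha}$ up to $\mathcal T$ from each side. On the side of $X_2$, the Hessian is positive definite up to $\mathcal T$.*
3. *If $\partial X$ is $C^\infty$ or real analytic near the foot, then 1 and 2 hold in that class.*

In particular $\mathcal T$ is real analytic for every convex polygon, including the squares of Rochet and Choné. The next theorem shows that Theorem A is optimal.

**Theorem B.** *Let $\ell_0$ be tame and let $\partial X$ be $C^{1,\alpha}$ near its foot. Suppose $y(0)$ is not on the line containing $\ell_0$; this excludes at most one ray in each interval of tame rays. If $\mathcal T$ is $C^{k,\alpha}$ (or analytic) near the tip, then $\partial X$ is $C^{k,\alpha}$ (or analytic) near the foot.*

Let $X_1^0$ be the set of points of $X$ lying on chords. In [MOR] the bound $\dim_{\mathcal H}(X_1^0\cap\partial X_2)\le1$ is hypothesis (e). It is conjectured there in general and verified for squares.

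**Theorem C.** *If $\partial X$ is $C^1$ outside a finite set, then only countably many chords meet $X\cap\partial X_2$. In particular, the conjecture holds.*

Suppose $\partial X$ is $C^{1,\alpha}$ outside a finite set. Since $Z$ is convex, Theorems A and C show that the whole free boundary $X\cap\partial X_2$, apart from points on stray rays, is covered by countably many Lipschitz curves. We prove nothing about the free boundary on stray rays.

**Methods.** Section 2 rederives the balance condition of [RC] and the ray equations of [MRZ] without a boundary $C^{1,1}$ bound. Section 3 proves continuity of $R$ by a new subdivision argument. We then parametrize $X_2$ conformally. The use of conformal maps and a complex differential equation in planar obstacle problems goes back to Lewy and Stampacchia [LS]; see also [CR]. The reflection in Section 4 is of the kind used for holomorphic discs with totally real boundary [Ch]. The key step is transversality, proved in Section 5.

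## 2. The equations along rays

Since $\nabla u$ is continuous, leaves are *upper semicontinuous*: if $x_j\to x$, the leaves of $x_j$ eventually lie in any given neighbourhood of the leaf of $x$.

As $u$ is convex, Lipschitz and locally $C^{1,1}$, we have $D^2u\in L^1(X)$. So
$$\sigma=(3-\Delta u)\,dx|_X+h\,d\mathcal H^1|_{\partial X}$$
is a finite measure. Minimality and integration by parts give $\int(\tilde u-u)\,d\sigma\ge0$ for every Lipschitz convex $\tilde u\ge0$.

**Lemma 1 (balance).** *If $B$ is Borel and $A=(\nabla u)^{-1}(B)$ is disjoint from $\ell_*$, then $\sigma(A)=0$ and $\int_Ax\,d\sigma=0$.*

*Proof.* For $y\in\nabla u(\overline X)$ let $p_y$ be the tangent plane of slope $y$. Then $u(x)=\max_yp_y(x)$, and the maximum is attained only at $y=\nabla u(x)$. Let $l$ be affine, and let $g$ be continuous and vanish near $\nabla u(\ell_*)$. Put $u_\epsilon=\max_y\,(p_y+\epsilon g(y)l)$.

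This function is convex and Lipschitz. For small $|\epsilon|$ it satisfies $u_\epsilon\ge u+\epsilon g(\nabla u)l\ge0$. Moreover $(u_\epsilon-u)/\epsilon\to g(\nabla u)l$ pointwise and boundedly. Using both signs of $\epsilon$ gives $\int g(\nabla u)\,l\,d\sigma=0$, which implies the lemma. ∎

**Lemma 2.** *Let $E$ be the set of $t$ for which $\ell_t$ is a ray. On the union of these rays, in the coordinates $x=\gamma(t)+r\xi(t)$,*
$$dx=\Big(\beta+\frac{2hr}{R^2}\Big)dr\,dt,\qquad (3-\Delta u)\,dx=\frac{2h}{R^2}(3r-2R)\,dr\,dt. \tag{1}$$
*In particular $|3-\Delta u|\le 4h/(\beta R)$ a.e. there. On any open interval in $E$ where $R$ has a positive lower bound, $\theta$ and $y$ are locally Lipschitz, and a.e.*
$$\dot\theta=2h/R^2,\qquad \dot y=(3\beta+2R\dot\theta)\,\zeta. \tag{2}$$

*Proof.* Fix $\delta>0$ and $t_0\in E_\delta=\{t\in E:R\ge\delta\}$. By upper semicontinuity, $\xi$ is continuous on $E_\delta$. Take a short segment $S\Subset X$ crossing $\ell_{t_0}$ perpendicularly at distance $\delta/2$ from its foot. The rays with $t\in E_\delta$ near $t_0$ cross $S$. Label them by the coordinate $s$ of the crossing point in the direction $\zeta(t_0)$. Countably many such families cover $E$.

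These rays are disjoint and extend at least $\delta/3$ on both sides of $S$, so $\theta$ is Lipschitz in $s$. So is $t$, because the rays are transversal to $\partial X$. So is $y$, because $u\in C^{1,1}_{\rm loc}(X)$.

The injective Lipschitz map $(r,s)\mapsto\gamma+r\xi$ has Jacobian $j=\beta t'+r\theta'$. At the crossing with $S$ this equals $\zeta\cdot\zeta(t_0)\ge\frac12$. For a.e. $s$ we have $j>0$ on $0<r<R$. Indeed, a.e. $s$ is a density point of $\{R>r\}$ for every $r<R(s)$, so a zero of $j$ in $(0,R(s))$ would force nearby rays to cross.

Differentiating $\nabla u(\gamma+r\xi)=y$ gives, almost everywhere, $D^2u\,\xi=0$ and $y'=\mu\zeta$. Here $\mu=j\Delta u$ depends on $s$ only. Lemma 1 and the area formula give, for a.e. $s$,
$$ht'+\int_0^R(3j-\mu)\,dr=0,\qquad\int_0^Rr(3j-\mu)\,dr=0 .$$
The function $3j-\mu$ is affine in $r$ with slope $3\theta'$. So the second identity gives $3j-\mu=(3r-2R)\theta'$, and the first gives $\theta'=2ht'/R^2$. This proves (1).

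It also gives $j=t'(\beta+2hr/R^2)$, so $t'\ge c>0$. In the case of an interval, $s\mapsto t$ is therefore locally bi-Lipschitz, and (2) follows. ∎

**Lemma 3.** *Let $\ell_0$ be a ray or a chord, with $h>0$ at $\gamma(0)$. Then for $t$ near $0$ the leaves $\ell_t$ are distinct, and for a.e. such $t$ they are not points.*

*Proof.* Nearby leaves lie close to $\ell_0$ and differ from $\ell_*$. A leaf containing two boundary points near $\gamma(0)$ is therefore a short boundary segment or a short chord.

A boundary segment has $\sigma$-measure $\int h>0$, contrary to Lemma 1. A short chord $\ell$ cuts off a small closed cap $A$, which is a union of leaves. By the divergence theorem,
$$\sigma(A)=|A|+\int_\ell(\nabla u-x)\cdot\nu,$$
where the normal $\nu$ points into $A$ and so is close to $n(\gamma(0))$. Thus $\sigma(A)>0$, again contrary to Lemma 1.

The last assertion is Lemma 1 applied to the one-point leaves on the arc. ∎

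## 3. Continuity of the ray length

In this section $h>0$ at $\gamma(0)$, and $\ell_0$ is either

* a ray, or
* a chord such that $\partial X$ is $C^1$ near its other end and $h=0$ at that end.

The second case is needed only for Theorem C. Choose Euclidean coordinates with $\gamma(0)=0$ and $\ell_0=[0,L]\times\{0\}$, keeping $h$ as the same function on the boundary. Let $b(t)$ be the $x_1$-coordinate of the far end of $\ell_t$.

For a function $\psi$ of one variable put
$$K_\psi(b)=\int_0^1(6\tau-4)\psi(\tau b)\,d\tau .$$
Integration by parts shows that
$$\psi=(s^2\omega(s))''\quad\Longrightarrow\quad K_\psi(b)=2\big(b\,\omega'(b)-\omega(b)\big). \tag{3}$$

**Lemma 4.** *Fix $\rho_0\in(L/2,L)$. Let $t_1<t_2$ be sufficiently close to $0$, with $b(t_1),b(t_2)\ge\rho_0$. Suppose no $\ell_t$ with $t_1<t<t_2$ is a chord. Then $b\ge\rho_0-11(t_2-t_1)^{1/4}$ on $[t_1,t_2]$.*

*Proof.* Put $\epsilon=t_2-t_1$. It suffices to prove the following claim for all such intervals.

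> If $\rho\in[L/2,\rho_0]$ and $b(t_1),b(t_2)\ge\rho$, then $b(t)\ge\rho-\epsilon^{1/4}$ for some $t$ in the middle third of $[t_1,t_2]$.

Indeed, $\sum_{m\ge0}(2/3)^{m/4}<11$. So repeated subdivision gives the lemma on a dense set of $t$, and upper semicontinuity gives it for all $t$.

Below, $o(1)$ tends to zero as $t_1,t_2\to0$, uniformly in $\rho$. Translate the coordinate $x_1$ so that it vanishes at $\gamma(t_1)$. This shifts $b$ and $\rho$ by the same amount $o(1)$. Let $\theta_1,\theta_2$ be the angles of $\ell_{t_1},\ell_{t_2}$, and put $d=\epsilon+|\theta_2-\theta_1|=o(1)$. Let $T$ be the part of $X\cap\{x_1<\rho\}$ between these two leaves. It has width $O(d)$.

Let $\psi\in C^2([-L,2L])$ vanish for $s\ge\rho$. We compute $\int_T\psi(x_1)(3-\Delta u)$ in two ways.

*First computation.* The function $v=u-p_{y(t_1)}$ has these properties:

* $v=O(d)$ in $T$, and $v=|\nabla v|=0$ on $\ell_{t_1}$.
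* On $\ell_{t_2}$ the gradient $\nabla v$ is constant, and it is $O(d)$ by the interior $C^{1,1}$ bound. By convexity, $v=O(d^2)$ on $\ell_{t_2}\cap\overline T$.
* On the arc $\gamma([t_1,t_2])$ we have $\nabla v=o(1)$ and $|x_1|\le\epsilon$.

Apply Green's formula
$$\int_T\psi\Delta v=\int_Tv\psi''+\int_{\partial T}(\psi\,\partial_\nu v-v\,\partial_\nu\psi).$$
The vertical distance between the two leaves is affine in $x_1$, so we obtain
$$\int_T\psi\,(3-\Delta u)=\int_0^\rho(a_0+a_1s)\psi(s)\,ds+O(d^2\|\psi\|_{C^2})+o(d)|\psi(0)| . \tag{4}$$
Here $a_0$ is independent of $\psi$, and $a_1=3(\tan\theta_2-\tan\theta_1)$.

*Second computation.* Each point of $T$ lies in $X_2$, or on a ray $\ell_t$ with $t_1<t<t_2$, or (when $\ell_0$ is a chord) on a ray with foot near the other end of $\ell_0$. Rays of the last kind have $R$ and $\beta$ bounded below and $h=o(1)$. By Lemma 2, $3-\Delta u=o(1)$ a.e. on them. Hence (1) and Lemma 3 give
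$$\int_T\psi\,(3-\Delta u)=\int_{t_1}^{t_2}h\,K_\psi(b(t))\,dt+O(\epsilon^2\|\psi\|_{C^1})+o(d)\|\psi\|_{L^1}. \tag{5}$$

*Choice of $\psi$.* First take a fixed $\psi$ supported in $(0,L/4)$ with $\int\psi=0$ and $\int s\psi=1$. Comparing (4) and (5) gives $|a_1|\le C\epsilon+o(d)$. Hence $d\le C\epsilon$.

Next put $\eta=\epsilon^{1/4}$. Mollify $(\rho-\eta/2-s)_+$ to get a smooth, convex, nonincreasing $\omega$, equal to $\rho-\eta/2-s$ for $s\le\rho-\eta$ and to $0$ for $s\ge\rho$. Take $\psi=(s^2\omega)''$. Then $\psi$ is orthogonal to affine functions on $[0,\rho]$, and
$$|\psi(0)|+\|\psi\|_{L^1}\le C,\qquad\|\psi\|_{C^2}\le C\eta^{-3}.$$
By (3), $K_\psi\le0$ everywhere, and $K_\psi(b)=-(2\rho-\eta)$ for $b\le\rho-\eta$. Since $h\ge c>0$, (4) and (5) yield
$$\big|\{t\in[t_1,t_2]:b(t)\le\rho-\eta\}\big|\le o(\epsilon)+C\epsilon^2\eta^{-3}=o(\epsilon).$$
This is less than $\epsilon/3$, which proves the claim. ∎

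**Proposition 5.** *Let $\ell_0$ be tame. For $t$ near $0$, $\ell_t$ is tame, $R$ is continuous, and $\theta,y$ are $C^1$ and satisfy (2). The map $(r,t)\mapsto\gamma+r\xi$ is a $C^1$ diffeomorphism near $[0,R(0)]\times\{0\}$, with Jacobian $J=\beta+r\dot\theta>0$. In these coordinates, $X_2=\{r>R(t)\}$ near $\ell_0$.*

*Proof.* By Lemma 3 and upper semicontinuity, every nontrivial leaf passing near $\ell_0$ is a ray $\ell_t$ with $t$ small.

Fix $\rho_0\in(L/2,L)$. We show that $b(t)\ge\rho_0$ for some arbitrarily small $t>0$, arguing as in [MRZ, Lemma 3.2]. Otherwise, for $\rho\in(\rho_0,L)$, a small upper half-disc centred at $(\rho,0)$ lies in $X_2$. There $u-p_{y(0)}-\frac32x_2^2$ is harmonic with zero Cauchy data on the diameter. It therefore vanishes, contradicting strict convexity in $X_2$. The same holds for $t<0$.

Lemma 4 now gives $\liminf_{t\to0}b(t)\ge\rho_0$. Letting $\rho_0\to L$ and using upper semicontinuity, we find that $R$ is continuous at $0$. So nearby $\ell_t$ are tame, and the same argument applies to them. Lemma 2 gives (2), whose right-hand sides are now continuous. The diffeomorphism statement follows.

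Finally, a point of $X$ near $\ell_0$ lies outside $X_2$ exactly when it is on one of these rays, that is, when $r\le R(t)$. ∎

## 4. A conformal parametrization

In Sections 4–6, $\ell_0$ is tame and $\gamma\in C^{1,\alpha}$. Let $\mathbb D^+$ be the upper half of the unit disc. Its variable is $w$, and $s$ denotes a point of the diameter $(-1,1)$. Regularity up to the diameter is meant locally.

### Two standard estimates

**Lemma 6.** *Let $g$ be holomorphic in $\mathbb D^+$ and continuous on its closure. Suppose $|\operatorname{Re}g(s)|\le M|s|^q$, where $q>1$ is not an integer. Then there is a real polynomial $p$ of degree less than $q$, with $p(0)=0$, such that for $|w|<1/4$ and $m=1,2$,*
$$|(g-ip)^{(m)}(w)|\le C|w|^q(\operatorname{Im}w)^{-m}.$$
*Here $C$ depends only on $q$, $M$ and $\sup|g|$. If $g$ is also Lipschitz and $g(0)=0$, then $g-ip=O(|w|^q\log(1/|w|))$ up to the diameter.*

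*Proof.* Write $\operatorname{Re}g$ as the Poisson integral
$$\frac1\pi\operatorname{Im}\int_{-1}^1\frac{\operatorname{Re}g(s)}{s-w}\,ds$$
plus a harmonic function that extends by odd reflection. The range $|s|\le2|w|$ contributes $O(|w|^q)$. In the remaining range, expand $(s-w)^{-1}$ in powers of $w$ up to order $\lfloor q\rfloor$. This gives $\operatorname{Re}(g-ip)=O(|w|^q)$ for a suitable $p$. Interior estimates give the derivative bounds.

For the last assertion, integrate $|(g-ip)'|\le C\min\{1,|w|^q/\operatorname{Im}w\}$ from $0$ to $w+i|w|$, and then vertically down to $w$. ∎

**Lemma 7.** *Let $P,Q$ be holomorphic in $\mathbb D^+$ and continuous up to the diameter, and let $1<q<2$. Suppose that for each $s_0$ there are $a\in\mathbb C$, $b\in\mathbb R\setminus\{0\}$ and a complex affine function $l$ with*
$$\big|Q(s)-aP(s)-b\overline{P(s)}-l(s)\big|\le C|s-s_0|^q .$$
*Suppose $C,a,b,1/b$ and the coefficients of $l$ are locally bounded. Then $P,Q\in C^{1,q-1}$ up to the diameter.*

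*Proof.* Put $G=Q-aP-l$. On the diameter, the real parts of $G-bP$ and $i(G+bP)$ are $O(|s-s_0|^q)$. Lemma 6, centred at $s_0$, gives $|P''|+|Q''|\le C\tau^{q-2}$ at $s_0+i\tau$. By the Hardy–Littlewood criterion, $P',Q'\in C^{q-1}$. ∎

### The boundary relation

Since $\Delta u=3$ in $X_2$, the function
$$F=\overline{\nabla u}-\tfrac32\bar x$$
is holomorphic there. Convexity gives $|F'|\le\frac32$.

Near the tip, regard $r$ and $t$ as $C^1$ functions of $x$. On $\mathcal T$, the function $F$ agrees with the $C^1$ function $F_1=\overline{y(t(x))}-\frac32\bar x$. From $dt=\zeta\cdot dx/J$ and (2),
$$dF_1=A\,dx+B\,d\bar x,\qquad A=\tfrac\lambda2\bar\zeta^{\,2},\qquad B=\tfrac{\lambda-3}2,\qquad\lambda=\frac{3\beta+2R\dot\theta}{\beta+r\dot\theta}. \tag{6}$$
On $\mathcal T$ we have $r=R$. Hence $2<\lambda<3$ and $B\neq0$ there.

For small $\delta$, the set $D=\{|t|<\delta,\ R(t)<r<R(t)+\delta\}$ is a Jordan domain in $X_2$. By Carathéodory's theorem there is a conformal map $z:\mathbb D^+\to D$ that extends to a homeomorphism of the closures. We choose it to send $[-1,1]$ onto the arc $\{r=R(t),\ |t|\le\delta\}$ and $0$ to the tip of $\ell_0$. Put
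$$f=F\circ z,\qquad t(s)=t(z(s)).$$
The function $t(s)$ is continuous and strictly monotone.

**Lemma 8.** *The maps $z$ and $f$ are $C^{1,\alpha}$ up to the diameter.*

*Proof.* We first show that $z\in C^\kappa$ for every $\kappa<1$. Fix $s_0$. Let $a,b$ be the values of $A,B$ at $z(s_0)$, and put $H(x)=F_1(x)-ax$. At $z(s_0)$ we have $dH=b\,d\bar x$. So $H$ is a local $C^1$ diffeomorphism whose differential is nearly anticonformal.

On the diameter $f-az=H\circ z$. Hence the formula
$$z(w):=H^{-1}\big((f-az)(\bar w)\big),\qquad\operatorname{Im}w<0,$$
extends $z$ continuously to a disc about $s_0$. The extension is in $W^{1,2}$, because $\int|z'|^2=|D|$ and $|f'|\le\frac32|z'|$. On a small enough disc it satisfies $\|Dz\|^2\le\kappa^{-1}\det Dz$ a.e., so it is $\kappa^{-1}$-quasiregular. By Morrey's theorem such maps are locally $C^\kappa$ (see [AIM]).

Now join $z(s_0)$ to $z(s)$ by a path that is straight in the coordinates $(r,t)$. Its length is $O(|s-s_0|^\kappa)$. Each value of $t$ on it equals $t(s')$ for some $s'$ between $s_0$ and $s$, and $R(t(s'))=r(z(s'))$. So $R(t)$ oscillates by $O(|s-s_0|^\kappa)$ on the path.

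By (2) and (6), $A$ and $B$ are smooth functions of $r,R,\theta,y,\gamma,\dot\gamma$. They therefore oscillate by $O(|s-s_0|^{\kappa\alpha})$. Integrating (6) along the path gives
$$f(s)-f(s_0)-a\big(z(s)-z(s_0)\big)-b\,\overline{\big(z(s)-z(s_0)\big)}=O\big(|s-s_0|^{\kappa(1+\alpha)}\big),$$
locally uniformly in $s_0$.

Choose $\kappa$ with $\kappa(1+\alpha)>1$. Lemma 7 shows that $z$ is $C^1$. Repeating the estimate with $\kappa=1$ finishes the proof. ∎

In particular $t(s)$ and $R(t(s))=r(z(s))$ are $C^1$.

## 5. Transversality

The next proposition excludes tangential rays and cusps at the same time.

**Proposition 9.** $t'(0)\ne0$.

*Proof.* Choose Euclidean coordinates with the tip at $0$ and $\xi(0)=1$, and subtract from $u$ its tangent plane along $\ell_0$. Then $u\ge0$, and $u=|\nabla u|=0$ on $\ell_0$. The inequality $\dot\theta>0$ and the second equation in (2) are unaffected.

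Fix a point $-\delta e_1$ in the relative interior of $\ell_0$. Convexity and the interior $C^{1,1}$ bound give, for small $x$,
$$\delta\,\partial_1u(x)\ge u(x)-u(x-\delta e_1)\ge-C|x|^2. \tag{7}$$

Consider the holomorphic function
$$V=F+\tfrac32x=\partial_1u+i(3x_2-\partial_2u),$$
and put $g=V\circ z\in C^{1,\alpha}$. At the tip of $\ell_t$, equation (2) and the continuity of $R$ give
$$\operatorname{Re}V=y_1(t)=O(t^2),$$
$$\operatorname{Im}V=3\big(\gamma_2(t)+R(t)\sin\theta(t)\big)-y_2(t)=R(0)\dot\theta(0)\,t+o(t).$$
So on the diameter, near $0$,
$$|\operatorname{Re}g|\le C|\operatorname{Im}g|^2,\qquad\text{and $\operatorname{Im}g$ changes sign at $0$.} \tag{8}$$

Suppose $t'(0)=0$. Then $g'(0)=0$, so $g=O(|w|^{1+\alpha})$. By (8), Lemma 6 applies with $q=2+\alpha$. It gives $g=ic_2w^2+o(|w|^2)$ up to the diameter, with $c_2$ real. The sign change forces $c_2=0$.

Now (8) gives $\operatorname{Re}g(s)=O(s^4)$. Apply Lemma 6 with $q=7/2$. For some real $c_3$, on each half-line $\arg w=\varphi\in(0,\pi)$,
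$$g=ic_3w^3+o(|w|^3),\qquad g'=3ic_3w^2+O(|w|^{5/2}). \tag{9}$$

The function $\operatorname{Re}(g'/z')=(\partial_{11}u)\circ z$ is harmonic and nonnegative in $\mathbb D^+$. It is not identically zero, since $u$ is strictly convex in $X_2$. By the Hopf lemma it is at least $c\operatorname{Im}w$ near $0$. Therefore
$$|z'(w)|\le C|g'(w)|/\operatorname{Im}w. \tag{10}$$

By (9) and (10), $z=O(|w|^2)$ on each half-line. Then (7) gives $\operatorname{Re}g\ge-C_\varphi|w|^4$ there. By (9), $-c_3\sin3\varphi\ge0$ for every $\varphi\in(0,\pi)$. Hence $c_3=0$.

Now (9) and (10) give $|z'(i\tau)|=O(\tau^{3/2})$. But $z$ is univalent in the disc $|w-i/2|<1/2$, so Koebe's distortion theorem gives $|z'(i\tau)|\ge c\tau$ for small $\tau$. This is a contradiction. ∎

## 6. Proofs of Theorems A and B

Regard $Y=(t,R,\theta,y_1,y_2)$ as a $C^1$ function of $s$, and let primes denote $d/ds$. On the diameter $z=\gamma+R\xi$, so $\zeta\cdot z'=Jt'$. Also $\lambda J=3J-R\dot\theta$ there. Hence (6) gives
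$$f'=Az'+B\overline{z'}=\tfrac32\bar\zeta^{\,2}z'-R\bar\zeta\,\theta'. \tag{11}$$
Together with (2), this yields successively
$$\begin{aligned}
\theta'&=R^{-1}\big(\tfrac32\bar\zeta z'-\zeta f'\big), & t'&=R^2\theta'/(2h),\\
R'&=e^{-i\theta}(z'-\dot\gamma\,t')-iR\theta', & (y_1',y_2')&=(3\beta t'+2R\theta')(-\sin\theta,\cos\theta).
\end{aligned} \tag{12}$$
Here $h=(y-\gamma(t))\cdot i\dot\gamma(t)$ and $\beta=\zeta\cdot\dot\gamma(t)$ are functions of $Y$. The conjugates of $z'$ and $f'$ do not occur in (12). So the system has the form
$$Y'=M(Y)\binom{z'}{f'}, \tag{13}$$
where $M$ is a complex $5\times2$ matrix function defined near $Y(0)\in\mathbb R^5$. It is $C^{k-1,\alpha}$ if $\gamma\in C^{k,\alpha}$, and real analytic if $\gamma$ is.

### Proof of Theorem A

*Finite regularity.* We show by induction that $z,f,Y\in C^{j,\alpha}$ for $1\le j\le k$. For $j=1$ this follows from Lemma 8 and (13).

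Suppose it holds for some $j<k$. Then $A$ and $B$ are $C^{j,\alpha}$ functions of $s$. Differentiating the first equality in (11) $j-1$ times gives
$$f^{(j)}=Az^{(j)}+B\overline{z^{(j)}}+e,\qquad e\in C^{1,\alpha}.$$
Since $z^{(j)}\in C^\alpha$,
$$\big(A(s)-A(s_0)\big)z^{(j)}(s)=A'(s_0)z^{(j)}(s_0)(s-s_0)+O(|s-s_0|^{1+\alpha}),$$
and likewise for the term with $B$. Lemma 7, with $P=z^{(j)}$ and $Q=f^{(j)}$, gives $z,f\in C^{j+1,\alpha}$. Then (13) gives $Y\in C^{j+1,\alpha}$. The interval does not shrink in this induction, so it also covers the $C^\infty$ case.

By Proposition 9 we can invert $t(s)$ near $0$. So $R,\theta,y$ are $C^{k,\alpha}$ functions of $t$. Moreover
$$\zeta\cdot\tfrac d{dt}(\gamma+R\xi)=\beta+R\dot\theta>0 .$$
With Proposition 5 this proves part 1. It also shows that $z'(0)\neq0$.

On the side of the rays, $\nabla u=y\circ t$. On the side of $X_2$, $\overline{\nabla u}=f\circ z^{-1}+\frac32\bar x$. Both are $C^{k,\alpha}$ up to $\mathcal T$.

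Since $\nabla u$ is continuous, the Hessian jumps across $\mathcal T$ by a multiple of $\nu\otimes\nu$, where $\nu$ is the unit normal. On the side of the rays it equals $\lambda\,\zeta\otimes\zeta$. Taking traces, its limit from $X_2$ is
$$\lambda\,\zeta\otimes\zeta+(3-\lambda)\,\nu\otimes\nu .$$
This is positive definite, because $2<\lambda<3$ and $\nu\ne\pm\zeta$. This proves part 2.

*Analyticity.* If $\gamma$ is analytic, extend $M$ holomorphically to a neighbourhood of $Y(0)$ in $\mathbb C^5$. Consider
$$\widetilde Y(w)=Y(0)+\int_0^wM(\widetilde Y)\binom{z'}{f'}\,dw .$$
The functions $z',f'$ are holomorphic, and continuous up to the diameter. On a small closed half-disc, the contraction principle therefore gives a continuous solution $\widetilde Y$ that is holomorphic in the interior.

On the diameter, $\widetilde Y$ and $Y$ solve the same initial value problem, so they agree. Thus $\widetilde Y$ is real there, and Schwarz reflection shows that $Y$ is real analytic.

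Then $z=\gamma+R\xi$ and $f=\bar y-\frac32\bar z$ are analytic on the diameter, so they extend holomorphically across it. The arguments above now give parts 1 and 2 in the analytic class. ∎

### Proof of Theorem B

Put $m=\zeta\cdot(y-\gamma)$. The hypothesis says that $m(0)\ne0$. At a zero of $m$ we have $y-\gamma=-(h/\beta)\xi$, so (2) gives
$$\dot m=2\beta+2R\dot\theta+h\dot\theta/\beta>0 .$$
Hence $m$ has at most one zero in each interval of tame rays.

Let $c(s)=\gamma(t(s))=z-R\xi$. Then $c'(0)\ne0$ by Proposition 9. By (2), $R^2\theta'=2(y-c)\cdot ic'$. Also $ic'=iz'-R'\zeta+R\theta'\xi$. Thus $W=(R,\theta,y_1,y_2)$ solves a system in which $\gamma$ does not appear:
$$\begin{aligned}
\theta'&=R^{-1}\big(\tfrac32\bar\zeta z'-\zeta f'\big),\\
(y_1',y_2')&=(3\,\zeta\cdot z'-R\theta')(-\sin\theta,\cos\theta),\\
2mR'&=2(y-c)\cdot iz'+\big(2R\,(y-c)\cdot\xi-R^2\big)\theta',
\end{aligned} \tag{14}$$
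where $c=z-R\xi$ and $m=\zeta\cdot(y-c)\neq0$.

Suppose $\mathcal T$ is $C^{k,\alpha}$. By the Kellogg–Warschawski theorem [Po], $z$ is $C^{k,\alpha}$ up to the diameter near $0$. We already know that $W\in C^{1,\alpha}$. Assume $W\in C^{j,\alpha}$ with $j<k$. Since $\theta'$ is real,
$$\operatorname{Im}(\zeta f')=\tfrac32\operatorname{Im}(\bar\zeta z')\in C^{j,\alpha}.$$

By Privalov's theorem, a holomorphic function whose imaginary part is $C^{j,\alpha}$ on the diameter is $C^{j,\alpha}$ up to it. Choose such a function $\Theta$ with $\operatorname{Im}\Theta=\theta+\pi/2$ near $0$. Then
$$\operatorname{Im}(e^\Theta f')=e^{\operatorname{Re}\Theta}\operatorname{Im}(\zeta f')\in C^{j,\alpha},$$
so $f'\in C^{j,\alpha}$. Now (14) gives $W\in C^{j+1,\alpha}$. By induction, $c$ is a regular $C^{k,\alpha}$ parametrization of $\partial X$.

If $\mathcal T$ is analytic, then $z$ extends holomorphically across the diameter. System (14) takes the form $W'=N_0(s,W)+N_1(s,W)f'$ with analytic $N_0,N_1$. The contraction and reflection argument above shows that $W$, and hence $c$, is analytic. ∎

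## 7. Proof of Theorem C

Only finitely many chords end at a point near which $\partial X$ is not $C^1$. We discard them.

We also discard the chords that are not limits of chords from both sides. There are only countably many of these. Indeed, each chord crosses a segment in $X$ with rational endpoints, and all but countably many points of any subset of a line are two-sided accumulation points of that subset.

**Step 1: only countably many chords have $h=0$ at both ends.** Let $\ell$ be such a chord, and let $y$ be the value of $\nabla u$ on it. Then $y$ lies on the tangent lines to $\partial X$ at both ends of $\ell$. So $y$ is off the line of $\ell$, and the two tangent lines bound the wedge
$$\Sigma=\{y+\tau(x-y):x\in\ell,\ \tau\ge0\}\supset\overline X .$$

Suppose $\ell'$ is another such chord very close to $\ell$, with vertex $y'\ne y$ and wedge $\Sigma'$. Exchanging the two if necessary, assume $\ell'$ lies on the side of $\ell$ opposite to $y$. Then $[y,x']$ crosses $\ell$ for every $x'\in\ell'$.

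If $x'$ is an end of $\ell'$, this gives $(y-x')\cdot n(x')\le0$. Hence $y\in\Sigma'$. Since $y$ is close to $y'$, it lies in the open segment $(y',x')$ for some $x'\in\ell'$. Let $x$ be the point where $[y,x']$ crosses $\ell$. Then $y',y,x,x'$ are collinear in this order, so
$$(y'-y)\cdot(x'-x)<0 .$$
This contradicts the monotonicity of $\nabla u$. So such chords are isolated from one another, hence countable. We discard them too.

Let $\ell_0$ be a remaining chord, with $h>0$ at its end $\gamma(0)$. Suppose that points $x^j\in X_2$ converge to $x\in\ell_0\cap X$. The union of the chords is closed near $x$, and chords accumulate at $\ell_0$ from both sides. So $x^j$ lies in the region $G_j$ between two consecutive chords, both of which tend to $\ell_0$. We derive a contradiction in each of the two possible cases.

**Step 2: $h=0$ at the other end of $\ell_0$.** Use the coordinates of Section 3, and choose $\rho_0\in(L/2,L)$ larger than the first coordinate of $x$. Apply Lemma 4 to the chords $\ell_{t_1},\ell_{t_2}$ bounding $G_j$.

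For large $j$, every $\ell_t$ with $t_1\le t\le t_2$ crosses the vertical line through $x^j$. By upper semicontinuity, the crossing point depends continuously on $t$. So one of these leaves contains $x^j$, contradicting $x^j\in X_2$.

**Step 3: $h>0$ at both ends of $\ell_0$.** Choose coordinates in which one chord bounding $G=G_j$ is $[0,L]\times\{0\}$. Let $d\to0$ be the total length of the two arcs of $\partial G\cap\partial X$, and let $d_0,d_1$ be their vertical extents. Since $\ell_0$ is transversal to $\partial X$, we have $d_0+d_1\ge cd$.

By Lemma 3, $G$ consists of points of $X_2$ and of rays issuing from the two arcs. Almost every point of these arcs is the foot of such a ray. Let $b$ be the value of $x_1$ at the tip for rays from the left arc, and the value of $L-x_1$ at the tip for rays from the right arc. Then $-d\le b\le L+d$.

Take $\psi=(s^2(L-s)^2)''$. It is symmetric about $L/2$ and orthogonal to affine functions on $[0,L]$. The computation of (4), now with a boundary arc at each end, gives
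$$\int_G\psi(x_1)(3-\Delta u)=o(d).$$
By (3), $K_\psi(b)=-2(L^2-b^2)$. So (1), applied to both arcs, gives
$$\int_{\partial G\cap\partial X}h\,(L^2-b^2)\,d\mathcal H^1=o(d).$$
Since $h\ge c>0$, we have $b\ge3L/4$ outside a set of feet of length $o(d)$.

The rays with $b\ge3L/4$ are disjoint, have slope $O(d)$, and cross the trapezoid
$$G'=G\cap\{L/3<x_1<2L/3\}.$$
By (1), $dx\ge\beta\,dr\,dt$ on them. The integral of $\beta$ over their feet is $d_0+d_1-o(d)$. Hence
$$|G'|\ge\tfrac L3(d_0+d_1)-o(d).$$
But the area of the trapezoid is $\frac L6(d_0+d_1)+o(d)$. This contradicts $d_0+d_1\ge cd$.

So no remaining chord meets $X\cap\partial X_2$. ∎

## References

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[CFZ] S. Chen, A. Figalli, Y. R.-Y. Zhang, *Global regularity and free boundary geometry in the planar Choné–Rochet model*, arXiv:2603.21196.

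[Ch] E. M. Chirka, *Regularity of the boundaries of analytic sets*, Mat. Sb. 117 (1982).

[CR] L. A. Caffarelli, N. M. Rivière, *Smoothness and analyticity of free boundaries in variational inequalities*, Ann. Scuola Norm. Sup. Pisa (4) 3 (1976), 289–310.

[LS] H. Lewy, G. Stampacchia, *On the regularity of the solution of a variational inequality*, Comm. Pure Appl. Math. 22 (1969), 153–188.

[MOR] R. J. McCann, L. D. O'Brien, C. Rankin, *On the Hausdorff dimension and singularities of the monopolist's free boundary curve*, arXiv:2603.14100.

[MRZ] R. J. McCann, C. Rankin, K. S. Zhang, *The monopolist's free boundary problem in the plane*, arXiv:2412.15505. Numbering as cited in [MOR].

[MRZ2] R. J. McCann, C. Rankin, K. S. Zhang, *$C^{1,1}$ regularity for principal-agent problems*, Adv. Math. (2025).

[Po] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[RC] J.-C. Rochet, P. Choné, *Ironing, sweeping, and multidimensional screening*, Econometrica 66 (1998), 783–826.
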